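\documentclass[a4paper,12pt]{amsart}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Facially-non-repetitive $440$-choosability]{A short proof that plane graphs are facially-non-repetitively $440$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex coloring of a plane graph is facially-non-repetitive if no simple path along a face has the same sequence of colors on its two halves.
Suppose that every vertex has a list of $440m$ colors.
We show that $m$ colors can be kept in each list so that all colorings from the reduced lists are facially-non-repetitive.
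Gutowski proved this for lists of size $O(m^{43046721})$, with the bound $10^{4\cdot 10^7}$ for $m=1$.
Our proof uses Hall's theorem, a greedy choice, and one application of the Local Lemma.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{plane graph} we mean a finite, simple, connected graph drawn in the plane without crossings.
We disregard the one-vertex graph, for which everything below is trivial.
Going once around a face $F$, in a direction that we fix for each face, gives the \emph{boundary walk} $(w_1,\ldots,w_\ell)$ of $F$.
Its indices are read modulo $\ell$, and a vertex may occur in it many times.
We call the position $i$ of this walk a \emph{corner} of $F$ \emph{at} the vertex $w_i$.
A \emph{facial path} is a sequence of consecutive corners of one face whose vertices are pairwise distinct.

A \emph{repetition} is a sequence $(x_1,\ldots,x_{2n})$ with $n\geq 1$ and $x_i=x_{n+i}$ for all $i\leq n$.
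A vertex coloring is \emph{non-repetitive} if no simple path is colored by a repetition, and \emph{facially-non-repetitive} if no facial path is.
The reverse of a repetition is a repetition, so the directions fixed above play no role.
Thue~\cite{Thue} colored all paths non-repetitively with three colors.
Alon et al.~\cite{AGHR} extended the problem to general graphs, and Dujmovi\'c et al.~\cite{DEJWW} showed that $768$ colors are enough for planar graphs.
For the facial version, Bar\'at and Czap~\cite{BC} gave the bound $24$, which Bose et al.~\cite{BDMR} lowered to $22$.

A \emph{$k$-list assignment} $L$ gives every vertex $v$ a set $L(v)$ of at least $k$ colors, and an \emph{$L$-coloring} picks one color from each of these sets.
The notation $M\subseteq L$ means that $M(v)\subseteq L(v)$ for all $v$.
Following Gutowski~\cite{Gutowski}, we call a plane graph \emph{facially-non-repetitively $(k:m)$-choosable} if every $k$-list assignment $L$ contains an $m$-list assignment $M\subseteq L$ such that all $M$-colorings are facially-non-repetitive.
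For $m=1$ we simply say \emph{$k$-choosable}.

Lists make the problem harder: Fiorenzi et al.~\cite{FOOZ} found that no fixed list size guarantees a non-repetitive coloring of every tree.
For facial paths in graphs of maximum degree $\Delta$, lists of size $O(\Delta)$ suffice by a result of Przyby\l{}o et al.~\cite{PSS}, improved to $\Delta+O(\sqrt{\Delta})$ by Gon\c{c}alves et al.~\cite{GMP}.
Gutowski~\cite{Gutowski} removed the dependence on $\Delta$.
He established facially-non-repetitive $(O(m^{43046721}):m)$-choosability of all plane graphs, and in particular their facially-non-repetitive $10^{4\cdot10^7}$-choosability.
We are not aware of any other proof of a constant bound.
We give a short proof of his theorem, in a stronger form.

\begin{theorem}\label{thm:main}
For every integer $m\geq1$, all plane graphs are facially-non-repetitively $(440m:m)$-choosable.
\end{theorem}

The argument in~\cite{Gutowski} builds five lemmas on four earlier results: the Four Color Theorem, a multiple-coloring version of Thomassen's $5$-choosability theorem, the existence of bipolar orientations, and a theorem of G\k{a}gol et al.~\cite{GJKM} on choosing sublists along a path.
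We use none of these four results.
Apart from Euler's formula and the Jordan curve theorem, we need two textbook facts.
The first is the marriage theorem.

\begin{theorem}[Hall~\cite{Hall}]\label{thm:hall}
A finite bipartite graph with parts $X$ and $Y$ has a matching covering $X$, provided that every set $S\subseteq X$ has at least $|S|$ neighbors.
\end{theorem}

The second is the Local Lemma; see~\cite[Lemma~5.1.1]{AS}.

\begin{theorem}[Erd\H{o}s, Lov\'asz~\cite{EL}]\label{thm:lll}
Let $(Z_v)_{v\in V}$ be independent random variables, and let $(A_P)$ be a finite family of events, where $A_P$ is determined by the variables with indices in a set $V_P\subseteq V$.
Suppose that there are numbers $x_P\in[0,1)$ such that, for every $P$,
\[
  \Pr(A_P)\leq x_P\prod_{Q\neq P,\ V_Q\cap V_P\neq\emptyset}(1-x_Q).
\]
Then with positive probability none of the events occurs.
\end{theorem}

Several ideas below come from~\cite{Gutowski}, although we prove everything we use.
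One is to give each face two special vertices so that every vertex is regular for at most two faces.
Another is that repeated vertices of a boundary walk do not interleave, so that a facial path has at most one occurrence that is neither first nor last.
A third is to filter the lists in stages, starting with nearby vertices.
Distributing the edges of a bipartite planar graph among their endpoints by Hall's theorem is standard; see Alon and Tarsi~\cite{AT}.
Applying the Local Lemma with one event per path follows Alon et al.~\cite{AGHR}.

The simplification comes from two further steps.
We leave the special corners out of the bad events, which lets us treat all faces in a single random experiment.
We also choose the random sublists to be intervals of sorted lists, which makes the estimates independent of $m$.

\section{Result}

Fix a plane graph $G$ and an integer $m\geq1$.
In a facial path with $2n$ corners, the $i$-th and the $(n+i)$-th corner form a \emph{couple}, for $i=1,\ldots,n$.
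A list assignment $M$ \emph{breaks} the path if the two vertices of some couple have disjoint lists.
In this case no $M$-coloring gives a repetition on the path, and every $M'\subseteq M$ breaks the path as well.
Our task is to break all facial paths with an even number of corners.

The obstacle is that a vertex of large degree lies on many facial paths.
Lemma~\ref{lem:corner} shows that we may disregard all but four corners at every vertex and lose at most two couples on any path.
After that, Lemma~\ref{lem:short} breaks the short paths greedily, and Lemma~\ref{lem:long} breaks the long ones at random.

\begin{lemma}[Corner Lemma]\label{lem:corner}
The corners of $G$ can be divided into \emph{regular} and \emph{special} ones so that:
\begin{itemize}
  \item there are at most four regular corners at every vertex,
  \item there are at most two special corners on every facial path.
\end{itemize}
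\end{lemma}

\begin{proof}
View the drawing on the sphere, where every face is an open disc because $G$ is connected.
Put a new point in each face and join it to all corners of this face, in their cyclic order, by internally disjoint arcs inside the face.
We draw two conclusions from this picture.

First, no two distinct vertices $u,v$ occur on a boundary walk in the cyclic order $u,v,u,v$.
Otherwise the two arcs to $u$ and the two arcs to $v$ would form two simple closed curves that meet in just one point and cross there, contrary to the Jordan curve theorem.

Second, the simple bipartite graph $I$ that joins each face of $G$ to the vertices on its boundary is planar.
By Euler's formula, a set of edges of $I$ with $q$ endpoints in total has at most $2q$ elements.
Apply Theorem~\ref{thm:hall} with the edges of $I$ on one side and two copies of each node of $I$ on the other.
It assigns every edge to one of its endpoints so that no node receives more than two edges.
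For each face $F$, choose vertices $s(F)$ and $t(F)$ on $F$ so that every edge assigned to $F$ leads to one of them.
Then any vertex $v$ lies on at most two faces $F$ with $v\notin\{s(F),t(F)\}$, since the edges from such faces to $v$ are assigned to $v$.

Write the boundary walk of $F$ as $(w_1,\ldots,w_\ell)$ with $w_1=s(F)$.
Declare the corner $i$ regular if $w_i\notin\{s(F),t(F)\}$ and $i$ is the first or the last occurrence of $w_i$ in this sequence.
All other corners are special.
A vertex has regular corners on at most two faces, and at most two on each, which gives the first condition.

Now let $P$ be a facial path on $F$.
If all its special corners are at $s(F)$ or $t(F)$, there are at most two of them.
Otherwise $P$ contains a corner $i$ such that $w_a=w_i=w_b$ for some $1\leq a<i<b\leq\ell$.
The vertices of $P$ are distinct, so $P$ lies strictly between the positions $a$ and $b$.
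Let $j\neq i$ be a corner of $P$.
If $j<i$, then by our first conclusion all occurrences of $w_j$ lie strictly between $a$ and $i$.
As $w_j,\ldots,w_i$ are distinct, $j$ is the last of these occurrences.
Symmetrically, if $j>i$, then all occurrences of $w_j$ lie strictly between $i$ and $b$, and $j$ is the first of them.
In both cases $w_j\neq w_1=s(F)$, so $j$ is regular unless $w_j=t(F)$.
Hence $P$ has at most one special corner besides $i$.
\end{proof}

From now on, we fix a division of the corners given by Lemma~\ref{lem:corner}.

\begin{lemma}[Short Path Filtering Lemma]\label{lem:short}
Every $110m$-list assignment $L$ of $G$ contains an $m$-list assignment $M$ that breaks all facial paths with $2n$ corners, for $1\leq n\leq 13$.
\end{lemma}

\begin{proof}
Let $D=\{-2\}\cup\{2,3,\ldots,13\}$, so that $|D|=13$.
Extend $G$ to a simple graph $H$ as follows.
For every regular corner $i$ of a boundary walk $(w_1,\ldots,w_\ell)$ and every $d\in D$, join $w_i$ to $w_{i+d}$ if these vertices are distinct.

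Any $q\geq1$ vertices span fewer than $3q$ edges of $G$.
They span at most $4\cdot 13q=52q$ new edges, because each new edge comes from a regular corner at one of its endpoints.
So every non-empty subgraph of $H$ has average degree less than $110$.
By repeatedly removing a vertex of minimum degree, we can order the vertices so that each has at most $109$ earlier neighbors in $H$.
In this order, let $M(v)$ consist of $m$ colors of $L(v)$ that were not given to any earlier neighbor of $v$.
Then vertices adjacent in $H$ have disjoint lists in $M$.

It remains to find, on a facial path with $2n$ corners, a couple whose vertices are adjacent in $H$.
For $n=1$ they are adjacent in $G$.
For $n=2$ one of the four corners is regular, and we use $d=2$ or $d=-2$.
For $3\leq n\leq13$ one of the first three corners is regular, and we use $d=n$.
\end{proof}

\begin{lemma}[Long Path Filtering Lemma]\label{lem:long}
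Every $4m$-list assignment $L$ of $G$ contains an $m$-list assignment $M$ that breaks all facial paths with $2n$ corners, for $n\geq 14$.
\end{lemma}

\begin{proof}
We may assume that all lists have exactly $4m$ colors.
Fix one linear order on the set of all colors.
Sort each list $L(v)$ and cut it into four consecutive quarters $L_1(v),\ldots,L_4(v)$ of size $m$, from the smallest colors to the largest.
Let $M(v)$ be one of these quarters, chosen uniformly at random and independently for all vertices.
We claim that
\begin{equation}\label{eq:meet}
  \Pr\bigl(M(u)\cap M(v)\neq\emptyset\bigr)\leq\frac{7}{16}\qquad\text{for } u\neq v.
\end{equation}
Indeed, let $c\in L_i(u)\cap L_j(v)$ and $c'\in L_{i'}(u)\cap L_{j'}(v)$.
If $i<i'$, then $c<c'$, and so $j\leq j'$.
Thus the pairs $(i,j)$ with $L_i(u)\cap L_j(v)\neq\emptyset$ have distinct sums $i+j\in\{2,\ldots,8\}$.
There are at most seven such pairs, which proves~\eqref{eq:meet}.

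Let $P$ be a facial path with $2n$ corners, where $n\geq14$.
By Lemma~\ref{lem:corner} we can fix $n-2$ couples of $P$ that consist of regular corners only.
Let $V_P$ be the set of their $2(n-2)$ vertices.
Let $A_P$ be the event that in each of these couples the two vertices have intersecting lists in $M$.
If $A_P$ does not occur, then $M$ breaks $P$.
The event $A_P$ is determined by the choices at $V_P$.
Different couples of $P$ share no vertex, so~\eqref{eq:meet} gives $\Pr(A_P)\leq(7/16)^{n-2}$.
Set $x_P=2^{2-n}$.

If $v\in V_Q$, then $Q$ passes through one of the at most four regular corners at $v$.
A corner lies on at most $2k$ facial paths with $2k$ corners.
Using $\sum_{k\geq N}k2^{-k}=(N+1)2^{1-N}$, we get for every vertex $v$ that
\[
  \sum_{Q:\,v\in V_Q}x_Q\leq\sum_{k\geq14}4\cdot 2k\cdot2^{2-k}=\frac{15}{256}<\frac1{16},
\]
and hence $\prod_{Q:\,v\in V_Q}(1-x_Q)\geq 15/16$.
Multiplying over all $v\in V_P$ yields
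\begin{align*}
  x_P\prod_{Q\neq P,\ V_Q\cap V_P\neq\emptyset}(1-x_Q)
  &\geq 2^{2-n}\left(\frac{15}{16}\right)^{2(n-2)}
   =\left(\frac{225}{512}\right)^{n-2}\\
  &\geq\left(\frac{7}{16}\right)^{n-2}\geq\Pr(A_P).
\end{align*}
By Theorem~\ref{thm:lll}, some choice of $M$ avoids all the events $A_P$.
\end{proof}

The theorem follows by applying the two filters one after the other.

\begin{maintheorem}
For every integer $m\geq1$, all plane graphs are facially-non-repetitively $(440m:m)$-choosable.
\end{maintheorem}

\begin{proof}
Start from a $440m$-list assignment $L$.
Lemma~\ref{lem:short}, with $4m$ in place of $m$, gives a $4m$-list assignment $L'\subseteq L$ that breaks the facial paths with $2,4,\ldots,26$ corners.
Lemma~\ref{lem:long} gives an $m$-list assignment $M\subseteq L'$ that also breaks those with $28,30,\ldots$ corners.
Therefore every $M$-coloring is facially-non-repetitive.
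\end{proof}

\section{Discussion}

The list size in Theorem~\ref{thm:main} is optimal up to the constant factor, since it cannot be smaller than $m$.
All subpaths of a path are facial, so the theorem also gives a linear bound for paths, in place of the bound $32m^3+1$ from~\cite{GJKM} that was an ingredient of~\cite{Gutowski}.

Let $C$ be the least integer such that all plane graphs are facially-non-repetitively $C$-choosable.
Taking $m=1$ gives $C\leq440$.
Some plane graphs need five colors even when all lists are equal~\cite{BC}, so $C\geq5$.
We chose four parts per list and the threshold $13$ to keep the arithmetic easy, and the exact value of $C$ remains open.

\end{document}
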